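\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fl}{\mathrm{Fl}}
\newcommand{\fraks}{\mathfrak{S}}
\newcommand{\sch}{\mathsf{s}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\mathrm{Sp}}
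\newcommand{\KSp}{\mathrm{KSp}}

\title{Interval relations and the cohomological rigidity\\ of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Richmond and Slofstra asked whether smooth Schubert varieties in full flag varieties of Kac--Moody type are determined, up to diffeomorphism or homeomorphism, by their integral cohomology rings. We show that the answer is yes in type $A$ and no in general.
In type $A$ we prove more: two Schubert varieties, smooth or singular, with isomorphic integral cohomology rings are isomorphic as varieties. The main step shows that the essential relations of the cohomology ring can only be supported on initial or final intervals of the variables.
In Kac--Moody type we give two smooth Schubert varieties of dimension seven that have isomorphic integral cohomology rings and are not homotopy equivalent.
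\end{abstract}

\section{Introduction}
Let $R_n=\bZ[x_1,\dots,x_n]/(e_1,\dots,e_n)$ be the coinvariant ring, which Borel \cite{Borel} identified with the integral cohomology ring of the complete flag variety $\fl_n$. For $w\in S_n$, the cohomology ring of the Schubert variety $X_w\subseteq\fl_n$ is a quotient
\[
H_w:=H^*(X_w;\bZ)=R_n/J_w .
\]
This article asks how much of $X_w$ can be recovered from the abstract graded ring $H_w$.

Develin, Martin and Reiner \cite{DMR} proved that Ding's partition varieties, a family of smooth Schubert varieties of type $A$, are distinguished by their integral cohomology rings. Richmond and Slofstra \cite{RS} classified the Schubert varieties $X(w,A)$ in the full flag varieties of all generalized Cartan matrices $A$. They showed that the cohomology ring \emph{together with its Schubert basis} is a complete invariant, and asked what remains when the basis is forgotten.

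\begin{question}[{\cite[Question 1.4]{RS}}]\label{q:RS}
If two smooth Schubert varieties $X(w,A)$ and $X(w',A')$ have isomorphic graded integral cohomology rings, must they be diffeomorphic or homeomorphic?
\end{question}

The answer is yes for toric Schubert varieties, since these are Bott manifolds, which are cohomologically rigid by Choi, Hwang and Jang \cite{CHJ}. Lee, Masuda and Park \cite{LMP} showed that toric Schubert varieties of simply laced finite type are even distinguished as varieties. As far as we know, the question was open for general smooth Schubert varieties in $\fl_n$.

Our approach comes from recent work of Adams-Jessmore, Griffin and Ryan \cite{AGR}, who determine when $J_w$ is generated by squarefree monomials. They find that, once the vanishing variables are discarded, the generators are products over an initial or a final interval. Their tools are to set variables equal to zero, to use annihilators of monomials in the smaller coinvariant ring, and to evaluate divided differences indexed by permutations just outside the Bruhat interval. We use these tools to show that the same restriction to intervals holds for every $w$, with rectangular Schur polynomials in place of squarefree monomials. As a result, the ideal remembers the order of the variables up to its evident symmetries.

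To state the results, call $w\in S_n$ \emph{indecomposable} if $w([k])\neq[k]$ for $0<k<n$, where $[k]=\{1,\dots,k\}$. Every permutation is uniquely a direct sum of indecomposable ones, and its \emph{components} are the summands of size at least two. Let $w_0$ be the longest element of $S_n$, and put $w^*=w_0ww_0$.

\begin{thmintro}\label{thm:A}
For $w\in S_n$ and $w'\in S_{n'}$, the following are equivalent.
\begin{enumerate}[(1)]
\item (Algebraic) $H_w$ and $H_{w'}$ are isomorphic as graded rings.
\item (Topological) $X_w$ and $X_{w'}$ are homotopy equivalent.
\item (Geometric) $X_w$ and $X_{w'}$ are isomorphic as varieties.
\item (Combinatorial) There is a bijection from the components of $w$ to those of $w'$ that takes each component $u$ to $u$ or to $u^*$.
\end{enumerate}
\end{thmintro}

The equivalence of (3) and (4) is a case of \cite[Theorem 1.3]{RS}. The new implication is (1)$\Rightarrow$(4), and it does not require smoothness. Integer coefficients are needed, since the Hirzebruch surfaces $X_{231}$ and $X_{2143}$ have isomorphic rational cohomology rings.

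We first treat isomorphisms that permute the variables. Let $W_w\subseteq S_n$ be the subgroup generated by the simple transpositions $s_i$ with $w(i)>w(i+1)$.

\begin{thmintro}\label{thm:B}
Let $w,w'\in S_n$ be indecomposable, and let $\sigma\in S_n$ act on $R_n$ by $x_i\mapsto x_{\sigma(i)}$. Then $\sigma J_{w'}=J_w$ if and only if either $w'=w$ and $\sigma\in W_w$, or $w'=w^*$ and $\sigma\in W_ww_0$.
\end{thmintro}

Not every isomorphism permutes the variables, even up to sign.

\begin{example}\label{ex:flip}
With $\omega_i=x_1+\dots+x_i$, we have $H_{231}=\bZ[\omega_1,\omega_2]/(\omega_1^2,\ \omega_2^2-\omega_1\omega_2)$. This ring has an automorphism that fixes $\omega_2$ and sends $x_1=\omega_1$ to $2\omega_2-\omega_1=x_1+2x_2$.
\end{example}

We call automorphisms of this kind \emph{flips} (Definition~\ref{def:flip}). We show that they account for all other isomorphisms, which reduces Theorem~\ref{thm:A} to Theorem~\ref{thm:B}.

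Our last result answers Question~\ref{q:RS} negatively in the generality in which it was posed.

\begin{thmintro}\label{thm:C}
There are symmetrizable generalized Cartan matrices $A,A'$ of size five, and smooth Schubert varieties $X(w,A)$ and $X(w',A')$ of complex dimension seven, that have isomorphic graded integral cohomology rings but are not homotopy equivalent.
\end{thmintro}

Here too we show that every isomorphism permutes the variables up to sign. The obstruction is then a mod $2$ invariant of quaternionic bundles, of the kind introduced by Atiyah and Rees \cite{AR}. Kuroki and Suh \cite{KS} used the Atiyah--Rees invariant to disprove rigidity for towers of projective bundles.

\textbf{Organization.} Section~\ref{sec:background} recalls the facts we use. Section~\ref{sec:rect} shows that $J_w$ is generated by rectangular Schur polynomials once certain derivations are allowed. Section~\ref{sec:graph} describes the quadratic relations of $H_w$. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:C} in Section~\ref{sec:KM}. Section~\ref{sec:example} treats the case $n=4$.

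\textbf{Future work.} We do not settle Question~\ref{q:RS} when it is restricted to the finite types other than $A$. In view of \cite{LMP}, it is natural to ask whether conditions (1)--(3) of Theorem~\ref{thm:A} remain equivalent in types $D$ and $E$.

\section{Background}\label{sec:background}
\subsection{Bruhat order}
We refer to \cite{BB} for the subword property, the lifting property and the tableau criterion. Put $\rho_w(k,t)=\#\{i\le k:w(i)>t\}$. Then $v\le w$ if and only if $\rho_v\le\rho_w$ everywhere. The \emph{support} of $w$ is $\supp(w)=\{i:s_i\le w\}$, and $w$ is indecomposable exactly when $\supp(w)=[n-1]$. For an interval $G\subseteq[n]$, let $S_G\subseteq S_n$ be the group of permutations of $G$. The set $\{z\in S_G:z\le w\}$ has a greatest element \cite{BFL}.

For $1\le a\le k$ and $1\le b\le n-k$, let $v(k;a,b)$ be the permutation that adds $b$ to each element of $[k-a+1,k]$, subtracts $a$ from each element of $[k+1,k+b]$, and fixes everything else. It has length $ab$, and
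\begin{equation}\label{eq:bigr}
v(k;a,b)\le w\iff\rho_w(k,k-a+b)\ge a .
\end{equation}
We call $[k-a+1,k+b]$ its \emph{window} and $a+b$ its \emph{width}. Let $\calE(w)$ be the set of minimal elements of $\{v\in S_n:v\not\le w\}$. This set determines $w$.

\subsection{Schubert polynomials and the ideals \texorpdfstring{$J_w$}{Jw}}
We give each $x_i$ degree one. The following facts are standard; see \cite{Mac,RWY}. The Schubert polynomials $\fraks_v$ form a basis of $R_n$. Let $\lambda_v$ be the dual basis. If $f$ is homogeneous of degree $\ell(v)$, then $\lambda_v(f)=\partial_vf$, where $\partial_v$ is the divided difference operator. Moreover,
\[
J_w=\{f\in R_n:\lambda_v(f)=0\text{ for all }v\le w\}.
\]
Monk's rule says that
\begin{equation}\label{eq:monk}
\lambda_y\Bigl(f\cdot\sum_ic_ix_i\Bigr)=\sum(c_r-c_s)\,\lambda_{yt_{rs}}(f),
\end{equation}
summed over the transpositions $t_{rs}$ with $r<s$ and $\ell(yt_{rs})=\ell(y)-1$.

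The involution $x_i\mapsto-x_{n+1-i}$ of $R_n$, which we call \emph{reversal}, sends $\fraks_v$ to $\fraks_{v^*}$. For $F\subseteq[n]$, let $\sch_\mu(F)$ be the Schur polynomial in the variables $x_i$ with $i\in F$. Writing $\mu^T$ for the conjugate partition, we have
\begin{equation}\label{eq:complement}
\sch_\mu(F)=(-1)^{|\mu|}\,\sch_{\mu^T}([n]\setminus F)\quad\text{in }R_n.
\end{equation}
In particular, $\sch_\mu(F)=0$ in $R_n$ unless $\mu$ has at most $|F|$ rows and at most $n-|F|$ columns. We write $a\times b$ for the partition with $a$ rows of length $b$, so that $\fraks_{v(k;a,b)}=\sch_{a\times b}([k])$.

\begin{theorem}[Reiner--Woo--Yong \cite{RWY}]\label{thm:RWY}
Every element of $\calE(w)$ has the form $v(k;a,b)$. The ideal $J_w$ is generated by the $\sch_\mu([k])$ with $v(k;a,b)\in\calE(w)$ and $\mu\supseteq a\times b$.
\end{theorem}

Setting $x_i=0$ for $i\notin G$ defines a map $f\mapsto f|_G$ from $R_n$ to the coinvariant ring $R_G$ in the remaining variables. If $v$ fixes every element outside an interval $G$, then $\partial_v$ commutes with this substitution, and so $\lambda_v(f)=\lambda_v(f|_G)$.

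\section{Rectangles in coinvariant rings}\label{sec:rect}
Throughout this section, coefficients are extended to $\bQ$. For $r\ge1$, consider the derivation
\[
L_r=\sum_i x_i^{r+1}\frac{\partial}{\partial x_i}.
\]
It acts on $R_n$, where it commutes with $S_n$, and on the ring $\Lambda$ of symmetric functions. These operators are analogues of Steenrod operations; see \cite{Lenart} for their action on Schur functions. We show that they produce all the generators in Theorem~\ref{thm:RWY} from the rectangular ones. The computation is a version of the one that gives the Virasoro constraints for matrix integrals. Let $\Lambda_+$ be the ideal of symmetric functions without constant term.

\begin{lemma}\label{lem:witt}
Let $K\subseteq\Lambda$ be the ideal generated by the $\sch_\mu$ with $\mu\supseteq a\times b$. Then $L_rK\subseteq K$ for all $r\ge1$, and
\[
K=\bQ\,\sch_{a\times b}+\Lambda_+K+\sum_{r\ge1}L_rK .
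\]
\end{lemma}

\begin{proof}
Define a linear map $\Psi:\bQ[z_1^{\pm1},\dots,z_a^{\pm1}]\to\Lambda$ by $\Psi(z_1^{c_1}\cdots z_a^{c_a})=h_{c_1}\cdots h_{c_a}$, where $h_c=0$ for $c<0$. Let $\Lambda_a$ be the ring of symmetric polynomials in $z_1,\dots,z_a$, and put
\[
\Omega=(z_1\cdots z_a)^{b-a+1}\prod_{i<j}(z_i-z_j)^2,\qquad U=\Psi(\Lambda_a\Omega).
\]
For $a\times a$ determinants we have $\Psi\bigl(\det(z_j^{l_i})\det(z_j^{c_i})\bigr)=a!\det(h_{l_i+c_j})$. By the Jacobi--Trudi identity this gives $\Psi(\sch_\nu(z)\Omega)=\pm a!\,\sch_{(b+\nu_1,\dots,b+\nu_a)}$, so $U\subseteq K$. It also shows that $\det(h_{l_i+c_j})\in U$ whenever all $l_i+c_j\ge b-a+1$. For $\mu\supseteq a\times b$, the maximal minors of the first $a$ rows of the Jacobi--Trudi matrix of $\mu$ have this form. Laplace expansion therefore gives $K=\Lambda U$.

Newton's identity gives $L_rh_j=(j+r)h_{j+r}-\sum_{s=1}^rp_sh_{j+r-s}$ for all $j\in\bZ$, where $p_s$ is the power sum. For $r\ge0$ and $g\in\Lambda_a$, define $T_rg$ by
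\[
(T_rg)\,\Omega=\sum_{j=1}^a z_j\frac{\partial}{\partial z_j}\bigl(z_j^rg\,\Omega\bigr).
\]
For homogeneous $g$, differentiating gives $T_0g=(\deg g+ab)g$ and
\begin{equation}\label{eq:T}
T_rg=\sum_jz_j^{r+1}\frac{\partial g}{\partial z_j}+\Bigl((a+b)p_r(z)+\sum_{0<s<r}p_s(z)p_{r-s}(z)\Bigr)g\qquad(r\ge1).
\end{equation}
Thus $T_r$ preserves $\Lambda_a$. By the formula for $L_rh_j$,
\[
L_r\Psi(g\Omega)\equiv\Psi\bigl((T_rg)\Omega\bigr)\pmod{\Lambda_+U}\qquad(r\ge1).
\]
This proves $L_rK\subseteq K$. It also reduces the second assertion to the claim that every homogeneous element of $\Lambda_a$ of positive degree lies in $\sum_{r\ge1}T_r\Lambda_a$.

We prove the claim by induction on $a$, the case $a=0$ being vacuous. Since $\sum_{r=0}^a(-z_j)^re_{a-r}(z)=0$ for each $j$, we have $\sum_{r=0}^a(-1)^rT_r(e_{a-r}g)=0$. As $T_0$ is a positive scalar in each degree, the claim holds for multiples of $e_a(z)$. These multiples form the kernel of the surjection $\Lambda_a\to\Lambda_{a-1}$ that sets $z_a=0$. By \eqref{eq:T}, for $r\ge1$ this surjection intertwines the operator $T_r$ for $(a,b)$ with the one for $(a-1,b+1)$. The claim follows.
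\end{proof}

For an ideal $J\subseteq R_n$, put $N(J)=(x_1,\dots,x_n)J+\sum_{r\ge1}L_rJ$.

\begin{proposition}\label{prop:basis}
We have $N(J_w)\subseteq J_w$. The $\fraks_v$ with $v\in\calE(w)$ form a basis of $J_w/N(J_w)$, and the $\lambda_v$ with $v\in\calE(w)$ induce the dual basis.
\end{proposition}

\begin{proof}
The containment and the spanning statement follow from Theorem~\ref{thm:RWY} and Lemma~\ref{lem:witt}. It remains to show that $\lambda_v$ vanishes on $N(J_w)$ for $v\in\calE(w)$. Let $f\in J_w$ be homogeneous of degree less than $\ell(v)$. Every $u<v$ satisfies $u\le w$, so $f\in J_v$. Then $x_if$ and $L_rf$ also lie in $J_v$, on which $\lambda_v$ vanishes.
\end{proof}

\section{The graph of quadratic relations}\label{sec:graph}
The degree one part $P_w$ of $H_w$ has the basis $\omega_i=x_1+\dots+x_i$, $i\in\supp(w)$, and $\omega_i=0$ for all other $i$. Let $P_w^\vee$ be the dual lattice, with dual basis $\epsilon_i$. We view $\Sym^2P_w$ as the group of quadratic forms on $P_w^\vee$, and we put
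\[
\calQ_w=\ker(\Sym^2P_w\to H_w),\qquad q_w=\tfrac12\sum_ix_i^2=\sum_i\omega_i^2-\sum_i\omega_i\omega_{i+1}\in\calQ_w .
\]
The ring $H_w$ is the tensor product of the rings of the components of $w$. Likewise $(P_w^\vee,q_w)$ is an orthogonal sum of root lattices, with a summand of type $A_{m-1}$ for each component of size $m$. An isometry between two such sums matches the summands, and on each summand it has the form $x_i\mapsto\delta x_{\sigma(i)}$ with $\delta=\pm1$ and $\sigma\in S_m$.

For a full flag variety, $q_w$ spans $\calQ_w$, so every automorphism is an isometry; compare \cite{Papadima}. In general there are more quadratic relations, and we record them in a graph.

\subsection{Blocks and flips}
The following extends the directed graph that \cite{LMP} attaches to a toric Schubert variety, with the arrows reversed.

\begin{definition}
The graph $\Gamma_w$ has vertex set $\supp(w)$, with an edge between $i$ and $j$ when $|i-j|=1$. For each edge, at least one of $s_is_j$ and $s_js_i$ lies below $w$. If only $s_js_i$ does, the edge is an \emph{arrow} $j\to i$. If both do, it is undirected and written $j-i$. A \emph{block} is a connected component of the graph obtained by deleting the arrows. A \emph{sink} is a block that no arrow leaves.
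\end{definition}

The connected components of $\Gamma_w$ are paths, and they correspond to the components of $w$. In particular a sink exists unless $\Gamma_w$ is empty.

\begin{lemma}\label{lem:quadrics}
The group $\calQ_w$ has a basis indexed by the blocks $B$, given by
\[
Q_B=\sum_{i\in B}\omega_i^2-\sum_{i,i+1\in B}\omega_i\omega_{i+1}-\sum_{j\to i,\ i\in B}\omega_j\omega_i .
\]
Moreover, $q_w=\sum_BQ_B$.
\end{lemma}

\begin{proof}
Monk's rule gives $\omega_i\omega_j=\fraks_{s_is_j}$ for $|i-j|>1$, and
\[
\omega_i\omega_{i+1}=\fraks_{s_is_{i+1}}+\fraks_{s_{i+1}s_i},\qquad\omega_i^2=\fraks_{s_{i-1}s_i}+\fraks_{s_{i+1}s_i},
\]
where terms involving $s_0$ or $s_n$ are omitted. Let a form have coefficient $c_i$ on $\omega_i^2$ and $c_{ij}$ on $\omega_i\omega_j$. It lies in $\calQ_w$ exactly when $c_{ij}=0$ for nonadjacent $i,j$, and $c_{ij}=-c_i$ for adjacent $i,j$ with $s_js_i\le w$. The $Q_B$ are a basis of the solutions.
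\end{proof}

Let $B$ be a sink. In a reduced word for $w$, the letters from $B$ can be commuted to the right end. This gives a factorization $w=w^-w_B$ with $\supp(w_B)=B$ and $\Gamma_{w^-}=\Gamma_w\setminus B$.

\begin{lemma}\label{lem:base}
The map $\omega_i\mapsto\omega_i$, $i\in\supp(w^-)$, identifies $H_{w^-}$ with a subring of $H_w$.
\end{lemma}

\begin{proof}
Let $E_\bullet$ be the standard flag. A flag in the open cell of $X_w$ has the form $V_\bullet=ghE_\bullet$, where $gE_\bullet\in X_{w^-}$, the matrix $g$ fixes $E_i$ for $i\in B$, and $h$ fixes $E_i$ for $i\notin B$. By continuity, replacing $V_i$ with $E_i$ for all $i\in B$ defines a retraction $X_w\to X_{w^-}$. Since $\omega_i=-c_1(V_i)$, pullback along it is the required injection.
\end{proof}

\begin{definition}\label{def:flip}
Let $c\to i$ be an arrow satisfying the following two conditions.
\begin{enumerate}[(a)]
\item If $i$ has a second neighbor $j$, then $i\to j$.
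\item If $c$ has a second neighbor $t$, then $c\to t$ and $t$ has no other neighbor.
\end{enumerate}
The \emph{flip} along this arrow is the involution $\eta$ of $P_w$ given by
\[
\eta(\omega_c)=2\omega_i-\omega_c,\qquad\eta(\omega_t)=\omega_t+\omega_i-\omega_c,
\]
and fixing every other $\omega_l$. We call $c$ its \emph{center} and $t$, if it exists, its \emph{tail}.
\end{definition}

Put $\alpha_i=2\omega_i-\omega_c$ and $\alpha_t=2\omega_t-\omega_c$. Then $\eta$ exchanges $\omega_c$ with $\alpha_i$ and fixes $\alpha_t$.

\begin{lemma}\label{lem:flip}
Every flip extends to an automorphism of $H_w$. Every product of flips can be written as $\theta\eta$, where $\theta$ preserves $q_w$ and $\eta$ is a product of flips with distinct centers.
\end{lemma}

\begin{proof}
After passing to a component and applying reversal, we may assume that $w$ is indecomposable and that $(t,c,i)=(1,2,3)$ or $(c,i)=(1,2)$. In the second case, ignore everything involving $t$. Let $\mathfrak a\subseteq\bZ[\omega_1,\dots,\omega_{n-1}]$ be generated by the relations
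\[
Q_c=\omega_c^2,\qquad Q_i=\omega_i(\omega_i-\omega_c),\qquad Q_t=\omega_t(\omega_t-\omega_c).
\]
The flip sends these to $Q_c+4Q_i$, $-Q_i$ and $Q_t-Q_i$, so it preserves $\mathfrak a$. Modulo $\mathfrak a$ we have
\[
(1-\omega_i)\prod_{l\le i}(1+x_l)\equiv(1-\omega_c)(1+\omega_c)\equiv1,
\]
so $e_r(x_1,\dots,x_i)\equiv\omega_i^r$.

By Theorem~\ref{thm:RWY}, the relations of $H_w$ are generated by symmetric polynomials in $x_1,\dots,x_k$, for various $k\le n$. A relation with $k\ge i$ is congruent modulo $\mathfrak a$ to a polynomial in the $\omega_l$ with $l\ge i$, which the flip fixes. A relation with $k<i$ is congruent to a linear combination of $1,\omega_t,\omega_c,\omega_t\omega_c$. These are linearly independent in $H_w$, so that relation lies in $\mathfrak a$. This proves the first assertion.

Flips with distinct centers involve disjoint sets $\{t,c,i\}$, so they commute. Two flips share a center only on a component $t\leftarrow c\to i$, where they generate the symmetric group on $\{\alpha_t,\omega_c,\alpha_i\}$. The transposition of $\alpha_t$ and $\alpha_i$ preserves $q_w$, and the identity and the two flips represent the cosets of the subgroup it generates.
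\end{proof}

\subsection{Reflective vectors}
We will recognize sinks through the following notion, which depends only on the graded ring. For $\gamma=\sum\gamma_i\epsilon_i\in P_w^\vee$, let $\nabla_\gamma:\Sym^2P_w\to P_w$ be the directional derivative. Call a primitive vector $\gamma$ \emph{reflective} if there is an $\alpha\in P_w$ such that
\[
\nabla_\gamma Q=Q(\gamma)\,\alpha\qquad\text{for all }Q\in\calQ_w .
\]

\begin{lemma}\label{lem:reflective}
Let $\gamma$ be reflective, and let $\mathcal B$ be the set of blocks $B$ with $Q_B(\gamma)\ne0$. Then one of the following holds.
\begin{enumerate}[(i)]
\item $\mathcal B=\{B\}$, and $\gamma$ is supported on vertices of $B$ that no arrow leaves.
\item $|\mathcal B|\ge2$, and $\mathcal B$ determines a vertex $c$ whose component, up to reversal, is one of
\[
c\to i,\qquad t\leftarrow c\to i,\qquad t-c\to i.
\]
Moreover $\gamma=\pm(\epsilon_t+2\epsilon_c+\epsilon_i)$, with $\epsilon_t$ omitted in the first case.
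\end{enumerate}
\end{lemma}

\begin{proof}
The set $\mathcal B$ is nonempty because $q_w(\gamma)>0$. Let $C\notin\mathcal B$, so that $\nabla_\gamma Q_C=0$. For an arrow $j\to i$ with $i\in C$, the coefficient of $\omega_j$ in $\nabla_\gamma Q_C$ is $-\gamma_i$. Hence the last sum in $Q_C(\gamma)$ vanishes. The first two sums are positive definite in the coordinates of $C$, so $\gamma$ vanishes on $C$. The coefficient of $\omega_i$ now gives $\sum_{j\to i}\gamma_j=0$ for each $i\in C$. If $\mathcal B=\{B\}$, at most one $j$ in such a sum lies in $B$, and (i) follows.

Suppose that $|\mathcal B|\ge2$. Two different forms $Q_B$ have at most one variable $\omega_c$ in common, and if they have one, then an arrow leaves $c$. Euler's identity for $q_w$ gives $\alpha(\gamma)=2$. Hence $\alpha$ is a nonzero multiple of such an $\omega_c$, and $\gamma_c$ divides $2$.

Since $\nabla_\gamma q_w$ is a multiple of $\omega_c$, we have $2\gamma_l=\gamma_{l-1}+\gamma_{l+1}$ at every vertex $l\ne c$, where $\gamma_l=0$ for $l\notin\supp(w)$. So $\gamma$ vanishes on the other components. On each side of $c$ it is an arithmetic progression that reaches $0$ at the first index outside the component. As $c$ has a neighbor, this forces $\gamma_c=\pm2$ and allows at most one vertex on each side. Finally, an arrow $t\to c$ is impossible, because $\nabla_\gamma(\omega_t^2)=\pm2\omega_t$ is not a multiple of $\omega_c$.
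\end{proof}

\section{Proofs of Theorems A and B}\label{sec:proofs}
We first prove Theorem~\ref{thm:B}, and then reduce Theorem~\ref{thm:A} to it.

\subsection{Essential rectangles are supported on intervals}
Fix $v=v(k;a,b)\in\calE(w)$, with window $G$ and width $m=a+b$. In the next two proofs we shift all indices so that $G=[1,m]$ and $k=a$. On $G$ we then have $v=(b+1,\dots,m,1,\dots,b)$ in one-line notation.

\begin{lemma}\label{lem:covers}
Let $s_i\in S_G$ with $i\ne k$. If $z\le vs_i$ and $z\not\ge v$, then $z\le w$.
\end{lemma}

\begin{proof}
Let $\bar w$ be the greatest element of $S_G$ below $w$, and let $\rho$ be its rank function as a permutation of $[1,m]$. The permutations
\[
v(a-1;a-1,b),\quad v(a;a-1,b),\quad v(a;a,b-1),\quad v(a+1;a,b-1)
\]
lie strictly below $v$, and hence below $\bar w$. By \eqref{eq:bigr},
\[
\rho(a-1,b)\ge a-1,\quad\rho(a,b+1)\ge a-1,\quad\rho(a,b-1)\ge a,\quad\rho(a+1,b)\ge a .
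\]
(If $a=1$ or $b=1$, two of the permutations are undefined, and their inequalities hold trivially.) Since $v\not\le\bar w$, we also have $\rho(a,b)\le a-1$. These conditions force $\bar w(a)=b$, then $\bar w([a-1])=[b+2,m]$, and then $\bar w(a+1)=b+1$. Therefore
\[
w\ge\bar w\ge w_1:=(b+2,\dots,m,\ b,\ b+1,\ 1,\dots,b-1).
\]

Put $y=vs_i$ and $w_2=w_1s_a$. We check $y\le w_2$ by the tableau criterion. For $j<a$, we have $y([j])\subseteq[b+1,b+j+1]$ and $w_2([j])=[b+2,b+j+1]$. For $j=a$ the two sets agree. For $j>a$, both have the form $[1,j-a-1]\cup\{c\}\cup[b+1,m]$ with $c\le b$, and $c=b$ for $w_2$.

Thus $z\le w_2$. The rank functions of $w_1$ and $w_2$ differ only at $(a,b)$. There, $z\not\ge v$ gives $\rho_z(a,b)\le a-1=\rho_{w_1}(a,b)$. Hence $z\le w_1\le w$.
\end{proof}

A squarefree monomial is a rectangular Schur polynomial $\sch_{|F|\times1}(F)$. The next statement is thus the analogue, for arbitrary rectangles, of the initial and final intervals found in \cite{AGR}.

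\begin{proposition}\label{prop:interval}
Let $w$ be indecomposable, let $F\subseteq[n]$, and let $\{a',b'\}=\{a,b\}$. Suppose that $f=\sch_{a'\times b'}(F)$ lies in $J_w$ and that $\lambda_v(f)\ne0$. Then $(F,a',b')$ equals $([k],a,b)$ or $([k+1,n],b,a)$.
\end{proposition}

\begin{proof}
Say that $F$ \emph{breaks at $i$} if $i$ and $i+1$ both index variables and exactly one of them lies in $F$.

\emph{Breaks inside the window.} Since $f|_G\neq0$ in $R_G$, we have $|F\cap G|\ge a'$ and $|G\setminus F|\ge b'$, and both are equalities. By the Pieri rule and \eqref{eq:complement}, the linear form $\sum_{j\in F\cap G}x_j$ annihilates $f|_G$ in $R_G$. Suppose that $F$ breaks at some $i\in[1,m-1]$ with $i\ne a$. Applying \eqref{eq:monk} with $y=vs_i$ gives
\[
0=\pm\lambda_v(f)+\sum_zc_z\lambda_z(f)
\]
for some integers $c_z$, where $z$ runs over the elements covered by $y$ other than $v$. Each such $z$ lies below $w$ by Lemma~\ref{lem:covers}, so $\lambda_z(f)=0$. This contradicts $\lambda_v(f)\neq0$.

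Hence $F\cap G$ is $[1,a]$ or $[a+1,m]$. By \eqref{eq:complement} we may replace $F$ with its complement and exchange $a'$ with $b'$. So assume that $F\cap G=[1,a]$ and $(a',b')=(a,b)$. We must show that $F$ has no other break.

\emph{Breaks to the left of the window.} Suppose that $F$ breaks at some $i\le0$. Let $u=s_bv$. It is covered by $v$, so $u\le w$. In $R_G$ its Schubert polynomial is $\sch_{(b,\dots,b,b-1)}([1,a])$, and its Lehmer code is $(b-1,b,\dots,b,0,\dots,0)$. As in \cite{AGR}, choose a reduced word for $u$ inside a reduced word for $w$, and adjoin one occurrence of $s_i$. Such an occurrence exists because $w$ is indecomposable. The result is a reduced word for some $z\le w$. We obtain a contradiction by showing that $\partial_zf\ne0$. In doing so we may set to zero every variable outside $G\cup\{i,i+1\}$.

If $i<0$, then $z=us_i$. With $F\cap\{i,i+1\}=\{l\}$, the branching rule gives
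\[
f=\sum_{r=0}^bx_l^r\,\sch_{(b,\dots,b,b-r)}([1,a]).
\]
Only the term $r=1$ survives $\partial_u\partial_i$, and $\partial_zf=\pm1$.

If $i=0$, then $0\notin F$ and $f=(x_1\cdots x_a)^b$. The permutation $v$ avoids $321$, so all its reduced words arise from $(s_b\cdots s_1)(s_{b+1}\cdots s_2)\cdots(s_{m-1}\cdots s_a)$ by commutations \cite{BJS}. Hence $s_1$ occurs at most once in any reduced word for $u$, and $z$ is $s_0u$ or $us_0$. In the first case $\partial_uf=x_1+\dots+x_b$, so $\partial_0\partial_uf=-1$. In the second case
\[
(\partial_0f)|_G=-x_1^{b-1}x_2^b\cdots x_a^b .
\]
The exponent vector is the code of $u$. The Schubert polynomials are unitriangular with respect to their code monomials, so $\partial_u\partial_0f=-1$.

\emph{Breaks to the right of the window.} By \eqref{eq:complement}, reversal replaces $(w,k,a,b,F)$ with $(w^*,n-k,b,a,w_0([n]\setminus F))$, in the original indexing. This preserves our assumptions and reduces to the previous case.
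\end{proof}

\subsection{The proof of Theorem B}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
First we note that $\calE(w)$ contains some $v(k;a,b)$ if and only if $w(k)<w(k+1)$. Indeed, if $ws_k<w$ and $v(k;a,b)s_k\le w$, then $v(k;a,b)\le w$ by the lifting property. If $ws_k>w$, then some $v(j;a,b)\in\calE(w)$ lies below $ws_k$, and $j=k$ by \eqref{eq:bigr}. So $W_w$ is the common stabilizer of the sets $[k]$ occurring in $\calE(w)$. The ``if'' direction now follows from Theorem~\ref{thm:RWY} and the equality $w_0J_{w^*}=J_w$.

Suppose that $\sigma J_{w'}=J_w$. Since $\sigma$ commutes with every $L_r$, it induces an isomorphism $J_{w'}/N(J_{w'})\to J_w/N(J_w)$ over $\bQ$. By Proposition~\ref{prop:basis}, the matrix
\[
\bigl(\lambda_v(\sigma\fraks_{v'})\bigr)_{v\in\calE(w),\ v'\in\calE(w')}
\]
is invertible. A nonzero term of its determinant gives a bijection $v\mapsto v'$ from $\calE(w)$ to $\calE(w')$ with $\lambda_v(\sigma\fraks_{v'})\neq0$.

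Write $v=v(k;a,b)$ and $v'=v(k';a',b')$, so that $\sigma\fraks_{v'}=\sch_{a'\times b'}(\sigma[k'])$. Comparing degrees gives $a'b'=ab$. This class has nonzero restriction to the window of $v$, so $a'+b'\le a+b$. Hence the sum of the widths in $\calE(w')$ is at most the sum of the widths in $\calE(w)$. Exchanging the roles of $w$ and $w'$ shows that the sums are equal. Therefore $\{a',b'\}=\{a,b\}$ for every $v$.

By Proposition~\ref{prop:interval}, each triple $(\sigma[k'],a',b')$ is $([k],a,b)$ or $([k+1,n],b,a)$. The sets $\sigma[k']$ form a chain, whereas a proper initial interval and a proper final interval are incomparable. So the same alternative holds for all $v$. If it is the first, then $\calE(w')=\calE(w)$ and $\sigma$ stabilizes every $[k]$ that occurs. Thus $w'=w$ and $\sigma\in W_w$. If it is the second, the same reasoning applies to $w'^*$ and $\sigma w_0$.
\end{proof}

\subsection{Isomorphisms are isometries up to flips}
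A graded isomorphism $\varphi:H_w\to H_{w'}$ induces isomorphisms on $P_w$, $P_w^\vee$ and $\calQ_w$, which we also denote by $\varphi$.

\begin{proposition}\label{prop:isometry}
For every graded isomorphism $\varphi:H_w\to H_{w'}$, there is a product $\eta$ of flips of $\Gamma_{w'}$ with $\eta\varphi(q_w)=q_{w'}$.
\end{proposition}

\begin{proof}
We use induction on $|\supp(w)|$, the case of empty support being trivial. Choose a sink $B$ of $\Gamma_w$, and write $w=w^-w_B$.

\medskip\noindent\textbf{Step 1: matching the sinks.} We show that, after composing $\varphi$ with at most one flip, there is a sink $B'$ of $\Gamma_{w'}$ with
\begin{equation}\label{eq:base}
\varphi(P_{w^-})=P_{w'^-},\qquad\text{where }w'=w'^-w'_{B'}.
\end{equation}
For $j\in B$, the variable $\omega_j$ occurs in no basis form other than $Q_B$. So $\epsilon_j$ is reflective, and the functional $Q\mapsto Q(\epsilon_j)$ does not depend on $j\in B$. The vectors $\varphi(\epsilon_j)$ are therefore reflective, with the same set $\mathcal B$ in Lemma~\ref{lem:reflective}.

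In case (i), let $\mathcal B=\{B'\}$. Then $\varphi$ maps the span of the $Q_C$ with $C\neq B$ onto the span of the $Q_{C'}$ with $C'\ne B'$. The first span lies in $\Sym^2P_{w^-}$ and contains $q_{w^-}$, so its real zero set is spanned by the $\epsilon_j$ with $j\in B$. The zero set of the second contains every $\epsilon_l$ with $l\in B'$. Hence these $\epsilon_l$ lie in the span of the $\varphi(\epsilon_j)$. By (i), the block $B'$ is a sink and \eqref{eq:base} holds.

In case (ii), the vectors $\varphi(\epsilon_j)$ agree up to sign with one vector $\gamma$. So $|B|=1$, and $\varphi(P_{w^-})=\gamma^\perp$ is rationally spanned by $\alpha_i=2\omega_i-\omega_c$, by $\alpha_t=2\omega_t-\omega_c$ if $t$ exists, and by the other components. If the component is $c\to i$ or $t\leftarrow c\to i$, the flip along $c\to i$ carries $\gamma^\perp$ to $\epsilon_i^\perp$, and we take $B'=\{i\}$.

The component $t-c\to i$ cannot occur. Taking $(t,c,i)=(1,2,3)$, its permutation is $s_1s_2s_1s_3$. We have $\alpha_3^2=\omega_2^2$ in its ring, so the value of $\lambda_{s_1s_2s_1s_3}$ on $\alpha_1\alpha_3^3$ is
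\[
\partial_1\partial_2\partial_1\partial_3(\alpha_1\omega_2^2\alpha_3)=2\,\partial_1\partial_2\partial_1\bigl((x_1-x_2)(x_1+x_2)^2\bigr)=4 .
\]
The subring generated by $\gamma^\perp$ would then be nonzero in degree $\ell(w')=\ell(w)$. But it is isomorphic to $H_{w^-}$ by Lemma~\ref{lem:base}, and $\ell(w^-)<\ell(w)$.

\medskip\noindent\textbf{Step 2: comparing $Q_B$ and $Q_{B'}$.} This step applies to any isomorphism satisfying \eqref{eq:base}. Such an isomorphism maps the lattice $Z_B$ spanned by the $\epsilon_j$, $j\in B$, onto $Z_{B'}$. By Lemma~\ref{lem:quadrics}, $\varphi(Q_B)\equiv\pm Q_{B'}$ modulo $\Sym^2P_{w'^-}$. The sign is positive, because $Q_B$ and $Q_{B'}$ are positive definite on $Z_B$ and $Z_{B'}$. So $Z_B\to Z_{B'}$ is an isometry of root lattices.

Write $B=[d+1,d+N-1]$, where $N\ge2$. Put $u_1=\omega_d$ and $u_2=\omega_{d+N}$, either of which may be zero, and put $y_l=x_{d+l}-(u_2-u_1)/N$ for $1\le l\le N$. Then
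\[
2Q_B=\sum_{l=1}^Nx_{d+l}^2-u_1^2-u_2^2=\sum_{l=1}^Ny_l^2-\frac DN,\qquad D:=(N-1)(u_1^2+u_2^2)+2u_1u_2 .
\]
Use primes for the same objects attached to $B'$.

The $y_l$ span the same rational space as the forms $\nabla_\gamma Q_B$ with $\gamma\in Z_B$. So $\varphi$ maps this space to the span of the $y'_l$. Restriction to $Z_B$ is injective on it, and takes the $y_l$ to the standard coordinates of the root lattice $A_{N-1}$. Hence $\varphi(y_l)=\delta y'_{\pi(l)}$ for a sign $\delta$ and a permutation $\pi$. It follows that
\begin{align}
2N\bigl(Q_{B'}-\varphi(Q_B)\bigr)&=\varphi(D)-D',\label{eq:D}\\
\varphi(u_2-u_1)&\equiv\delta(u_2'-u_1')\pmod N,\label{eq:cong}
\end{align}
where \eqref{eq:cong} holds because $\varphi(x_{d+1})-\delta x_{d'+\pi(1)}$ is integral.

\medskip\noindent\textbf{Step 3: applying the induction.} By Lemma~\ref{lem:base}, $\varphi$ restricts to an isomorphism $H_{w^-}\to H_{w'^-}$. By induction and Lemma~\ref{lem:flip}, there is a product $\eta$ of flips of $\Gamma_{w'^-}$, with distinct centers, such that $\eta\varphi(q_{w^-})=q_{w'^-}$. Note that $\eta$ is an involution.

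Call a nonzero class $\pm(\omega_l-\omega_{l-1})$, computed in $H_{w^-}$ or $H_{w'^-}$, a \emph{signed variable}. The isometry $\eta\varphi$ matches components and preserves signed variables. A nonzero $u_j$ is a signed variable, since it belongs to an end vertex of $\Gamma_{w^-}$. So $\varphi(u_j)$ is the image under $\eta$ of a signed variable. By Definition~\ref{def:flip}, such an image is either a signed variable or, up to sign, one of
\begin{equation}\label{eq:list}
\eta(\omega_t)=\omega_t+\omega_i-\omega_c,\qquad\eta(\omega_c-\omega_t)=\omega_i-\omega_t,\qquad\eta(\omega_c)=2\omega_i-\omega_c .
\end{equation}
The last occurs only for a flip without a tail. None of these three is a signed variable.

If $u_1$ and $u_2$ are both nonzero, they lie in different components, and the same holds for $u_1'$ and $u_2'$. So after possibly exchanging the names of $u_1'$ and $u_2'$, the congruence \eqref{eq:cong} gives $\varphi(u_j)\equiv\pm u_j'\pmod N$, with $u_j=0$ exactly when $u'_j=0$. There are two cases.

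\emph{Case 1: $\varphi(u_j)=\pm u_j'$ for $j=1,2$, with a common sign.} Then each nonzero $\eta(u_j')$ is a signed variable. By \eqref{eq:list}, no neighbor of $B'$ is the center or tail of a factor of $\eta$. So every factor remains a flip of $\Gamma_{w'}$, and $\eta$ fixes $u_1'$ and $u_2'$.

\emph{Case 2: otherwise.} By \eqref{eq:D}, $\varphi(D)=D'$ holds in the ring $H_{w'^-}$. If both $u_j$ were nonzero, the tensor product decomposition of this ring would give $\varphi(u_1)\otimes\varphi(u_2)=u_1'\otimes u_2'$, which is Case 1. So exactly one $u_j$ is nonzero. The congruence and \eqref{eq:list} then force
\[
N=2,\qquad u_j'=\omega_c,\qquad\varphi(u_j)=\pm(2\omega_i-\omega_c),
\]
where $c$ is the center of a factor of $\eta$ without a tail. Thus $B'$ is a single vertex whose only neighbor is $c$. This factor extends to a flip of $\Gamma_{w'}$ with that vertex as its tail, and the other factors remain flips. Also $\eta\varphi(u_j)=\pm u'_j$.

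In both cases $\eta$ extends to a product of flips of $\Gamma_{w'}$. The isomorphism $\eta\varphi$ satisfies \eqref{eq:base} and sends the quadratic form $D$ to $D'$. Applying \eqref{eq:D} to it gives $\eta\varphi(Q_B)=Q_{B'}$. Since $q_w=q_{w^-}+Q_B$, the induction is complete.
\end{proof}

\subsection{The proof of Theorem A}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
The variety $X_w$ is the product of the $X_u$ over the components $u$ of $w$, and duality of flags gives $X_u\cong X_{u^*}$. So (4) implies (3). The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are clear.

Assume (1). By Proposition~\ref{prop:isometry}, some isomorphism $H_w\to H_{w'}$ sends $q_w$ to $q_{w'}$. It matches each component $u\in S_m$ of $w$ with a component $u'\in S_m$ of $w'$, and restricts to an isomorphism $H_u\to H_{u'}$ of the form $x_i\mapsto\delta x_{\sigma(i)}$. Since $J_u$ is homogeneous, $\sigma J_u=J_{u'}$. Theorem~\ref{thm:B} gives $u'\in\{u,u^*\}$, which is (4).
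\end{proof}

Taking $w'=w$ in Proposition~\ref{prop:isometry} and Theorem~\ref{thm:B} also gives the following.

\begin{corollary}
For indecomposable $w$, the group of graded automorphisms of $H_w$ is generated by $W_w$, the flips, the map $x_i\mapsto-x_i$, and, if $w=w^*$, reversal.
\end{corollary}

\section{The failure of rigidity in Kac--Moody type}\label{sec:KM}
We follow the conventions of \cite{Kumar,RS}, so that $A_{ij}=\alpha_j(\alpha_i^\vee)$ for the simple roots $\alpha_j$ and simple coroots $\alpha_i^\vee$. Let
\[
A=\begin{pmatrix}2&0&0&-1&-6\\0&2&0&-2&-2\\0&0&2&0&-6\\-1&-2&0&2&-2\\-3&-1&-3&-1&2\end{pmatrix},\qquad
A'=\begin{pmatrix}2&0&0&-4&-2\\0&2&0&-3&0\\0&0&2&-3&-2\\-4&-3&-3&2&-2\\-1&0&-1&-1&2\end{pmatrix}.
\]
Both become symmetric when the last row is doubled. Let $X$ and $X'$ be the Schubert varieties of the element $s_1s_2s_3\,s_4s_5s_4s_5$ for $A$ and $A'$, respectively.

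\subsection{The cohomology rings}
Let $Y=(\bP^1)^3$, with $H^*(Y;\bZ)=\bZ[y_1,y_2,y_3]/(y_1^2,y_2^2,y_3^2)$, and put
\[
\begin{aligned}
t_1&=4y_1+3y_2+3y_3,&\qquad t_1'&=5y_1+3y_2+4y_3,\\
t_2&=3y_1+y_2+3y_3,& t_2'&=y_1+y_3 .
\end{aligned}
\]
For a class $c\in H^2(-;\bZ)$, let $\mathcal L_c$ be the complex line bundle with first Chern class $c$. Let $T$ be the diagonal torus of the compact group $\Sp(2)$.

\begin{lemma}\label{lem:bundle}
The variety $X$ is smooth of dimension seven. It is homeomorphic to the $\Sp(2)/T$-bundle over $Y$ associated with the quaternionic bundle $E=(\mathcal L_{t_1}\oplus\mathcal L_{t_2})\otimes_\bC\mathbb H$. The same holds for $X'$ with $t_1',t_2'$.
\end{lemma}

\begin{proof}
The nodes $4,5$ have type $C_2$, with longest element $s_4s_5s_4s_5$. Let $\mathcal P$ be the corresponding parabolic subgroup of the Kac--Moody group $\mathcal G$. Then $X$ is the full preimage of the Schubert variety of $s_1s_2s_3$ in $\mathcal G/\mathcal P$. The nodes $1,2,3$ give three commuting copies of $\mathrm{SL}_2$, which act transitively on that Schubert variety and identify it with $Y$. So $X$ is a fiber bundle over $Y$ whose fiber is the flag variety $\Sp(2)/T$. In particular it is smooth, and topologically
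\[
X=\mathrm{SU}(2)^3\times_{\mathrm U(1)^3}\Sp(2)/T,
\]
where the $j$th circle acts through $\alpha_j^\vee$.

The action of a cocharacter on the fiber depends only on its pairings with $\alpha_4$ and $\alpha_5$. On a cocharacter $(m_1,m_2)$ of $T$, these roots take the values $m_1-m_2$ and $2m_2$. Reading the first three rows of $A$, the circles act through the negatives of $(4,3)$, $(3,1)$ and $(3,3)$. For $A'$ they act through the negatives of $(5,1)$, $(3,0)$ and $(4,1)$. With suitable signs for the generators $y_j$, this is the assertion.
\end{proof}

The pullback of $E$ to $X$ has a tautological reduction to $T$. It gives classes $x_1,x_2\in H^2(X;\bZ)$ with
\begin{equation}\label{eq:split}
(\mathcal L_{x_1}\oplus\mathcal L_{x_2})\otimes_\bC\mathbb H\ \cong\ (\mathcal L_{t_1}\oplus\mathcal L_{t_2})\otimes_\bC\mathbb H\quad\text{on }X.
\end{equation}
The identity coset in $\Sp(2)/T$ gives a section $Y\to X$, along which $x_i$ restricts to $t_i$. By Borel's presentation \cite{Borel} and the Leray--Hirsch theorem, $H^*(X;\bZ)$ is obtained from $H^*(Y;\bZ)[x_1,x_2]$ by imposing $x_1^2+x_2^2=t_1^2+t_2^2$ and $x_1^2x_2^2=t_1^2t_2^2$. The last product is zero for degree reasons. The same statements hold for $X'$, and
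\[
t_1^2+t_2^2=30y_1y_2+42y_1y_3+24y_2y_3=t_1'^2+t_2'^2 .
\]
Hence the integral cohomology rings of $X$ and $X'$ are both equal to
\[
H=\frac{\bZ[y_1,y_2,y_3,x_1,x_2]}{(y_1^2,\ y_2^2,\ y_3^2,\ x_1^2+x_2^2-30y_1y_2-42y_1y_3-24y_2y_3,\ x_1^2x_2^2)}.
\]

\begin{lemma}\label{lem:aut}
Every graded automorphism $\varphi$ of $H$ permutes $y_1,y_2,y_3$ up to signs and permutes $x_1,x_2$ up to signs.
\end{lemma}

\begin{proof}
The quadratic part of $H$ has the basis $x_1^2$, $x_1x_2$, $x_iy_j$, and $y_jy_l$ with $j<l$. Suppose that $(c_1x_1+c_2x_2+g)^2=0$, with $g$ a linear form in the $y_j$. Then $c_1^2=c_2^2$ and $c_1c_2=0$, so $c_1=c_2=0$, and $g$ is a multiple of a single $y_j$. This proves the first assertion.

Modulo the $y_j$, the only quadratic relation is $x_1^2+x_2^2$. So $\varphi(x_i)=\pm x_{\pi(i)}+g_i$ for a permutation $\pi$ and linear forms $g_i$ in the $y_j$. Since $\varphi(x_1)^2+\varphi(x_2)^2$ lies in the subring generated by the $y_j$, we get $g_1=g_2=0$.
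\end{proof}

\subsection{The proof of Theorem C}
Let $\KSp$ denote the $K$-theory of quaternionic bundles, and put $\kappa(c)=[\mathcal L_c\otimes_\bC\mathbb H]$. This is compatible with pullback, and $\kappa(-c)=\kappa(c)$.

\begin{lemma}\label{lem:mod2}
There is a homomorphism $\tau:\KSp(Y)\to\bZ/2$ such that
\[
\tau\bigl(\kappa(c_1y_1+c_2y_2+c_3y_3)\bigr)=c_1c_2c_3\bmod2 .
\]
\end{lemma}

\begin{proof}
In any cohomology theory, the group of $Y=(S^2)^3$ is the direct sum of the group of a point and the reduced groups of the spheres $\bigwedge_{j\in I}S^2$, for $\varnothing\ne I\subseteq[3]$. The summands are included by pullback, so this decomposition is compatible with the map $-\otimes_\bC\mathbb H$ from $K$ to $\KSp$. Let $\tau$ be the projection onto $\widetilde{\KSp}(S^6)=\pi_5(\Sp)=\bZ/2$.

Put $\xi_j=[\mathcal L_{y_j}]-1\in K(Y)$. Since $\xi_j^2=0$, the line bundle in question has class $\prod_j(1+c_j\xi_j)$. Its top component is $c_1c_2c_3$ times the generator $\xi_1\xi_2\xi_3$ of $\widetilde K(S^6)=\pi_5(\mathrm U)$. The map $\pi_5(\mathrm U)\to\pi_5(\Sp)$ is onto, because $\pi_5(\Sp/\mathrm U)=\pi_6(\Sp)=0$ by Bott periodicity \cite{Bott}.
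\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We have seen that $X$ and $X'$ are smooth of dimension seven and have isomorphic cohomology rings. Suppose that $f:X'\to X$ is a homotopy equivalence, and let $\varphi=f^*$. By \eqref{eq:split},
\[
\kappa(x_1)+\kappa(x_2)=\kappa(t_1)+\kappa(t_2)\quad\text{in }\KSp(X).
\]
Pull this back along $f$, and then along the section $Y\to X'$. By Lemma~\ref{lem:aut} the result is
\[
\kappa(t_1')+\kappa(t_2')=\kappa(\varphi t_1)+\kappa(\varphi t_2)\quad\text{in }\KSp(Y),
\]
where $\varphi$ acts on the $y_j$ by a signed permutation. Now apply $\tau$. The left side gives $5\cdot3\cdot4+1\cdot0\cdot1\equiv0$, and the right side gives $4\cdot3\cdot3+3\cdot1\cdot3\equiv1\pmod2$. This is a contradiction.
\end{proof}

\section{An example: The Schubert varieties in \texorpdfstring{$\fl_4$}{Fl4}}\label{sec:example}
The thirteen indecomposable elements of $S_4$ fall into nine classes $\{w,w^*\}$. The table lists them with their graphs and their essential rectangles.
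\begin{center}
\begin{tabular}{llcl}
\toprule
$w$&$w^*$&$\Gamma_w$&$\fraks_v$ for $v\in\calE(w)$\\
\midrule
$2341$&$4123$&$1\to2\to3$&$x_1^2,\ \ h_2(x_1,x_2)$\\
$2413$&$2413$&$1\to2\leftarrow3$&$x_1^2,\ \ e_2(x_1,x_2,x_3)$\\
$3142$&$3142$&$1\leftarrow2\to3$&$x_1x_2,\ \ h_2(x_1,x_2)$\\
$3241$&$4132$&$1-2\to3$&$h_2(x_1,x_2)$\\
$4213$&$2431$&$1-2\leftarrow3$&$e_2(x_1,x_2,x_3)$\\
$3412$&$3412$&$1-2-3$&$x_1^3,\ \ x_1x_2x_3$\\
$3421$&$4312$&$1-2-3$&$x_1^3$\\
$4231$&$4231$&$1-2-3$&$x_1^2x_2^2$\\
$4321$&$4321$&$1-2-3$&none\\
\bottomrule
\end{tabular}
\end{center}
The first three varieties have the same Betti numbers, as do the next two, but by Theorem~\ref{thm:A} all nine cohomology rings are distinct. The decomposable permutations contribute a point, $\bP^1$, $\bP^1\times\bP^1$, $X_{231}$ and $\fl_3$. Thus the fourteen isomorphism classes listed in \cite{RS} are fourteen different homotopy types.

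\end{document}
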